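# Exact logarithmic scrambling in disorder-free multiple-spin interacting chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The tripartite mutual information (TMI) of a time-evolution operator measures its ability to scramble. Simulations of short disorder-free chains with multiple-spin interactions suggest that it grows logarithmically. We prove such a law, with its exact coefficient and spatial profile, for arbitrarily long chains. The models have weak hopping $v$, any finite-range translation-invariant Ising interaction, and an arbitrarily weak generic translation-invariant multiple-spin tail decaying as $2^{-r/\xi}$. For input and output cuts at distance $d$ we find $-I_3=\max(\xi\log_2t-d,0)+o(\log t)$. This holds at all large times up to any prescribed power of $1/v$. The proof shows that resonant spots, although mobile, can cross a typical region only through very improbable configurations.

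## I. Introduction

How fast a many-body Hamiltonian spreads quantum information is a basic question about thermalization. The TMI of Ref. [1] answers it without a choice of initial state or observable. In many-body localized systems it is expected to grow logarithmically, through the dephasing of distant conserved spins [2–4].

Whether this can happen without disorder is less clear. Kuno, Orito and Ichinose [5] computed the TMI of translation-invariant chains with 3-body and 4-range interactions, for up to 14 sites. At strong coupling they found logarithmic-like growth and a nonlinear spatial profile. Michailidis et al. [6] had seen similar entanglement growth, and conjectured that longer-range interactions postpone relaxation to higher orders in the hopping. Related proposals include quasi-localized ladders [7] and models in which exact local conservation laws imitate disorder [8].

The rigorous results that we know of give upper bounds on spreading. Logarithmic bounds hold for perturbations of non-resonant classical Hamiltonians [9] and for disordered chains with local integrals of motion [10]. A translation-invariant chain always has resonances: a flipped spin deep inside a polarized stretch hops at almost no energy cost. Resonant spots can also travel [11]. For such systems, De Roeck and Huveneers [12] and Bols and De Roeck [13] bounded energy transport to all orders. Their small parameter is the inverse temperature of bosons with unbounded occupation numbers.

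In this paper we obtain two results for disorder-free spin-1/2 chains at infinite temperature.

(I) The TMI grows as $\xi\log_2t$, with matching upper and lower bounds, up to times longer than any fixed power of $1/v$.

(II) Its spatial profile is a triangle whose edge is the logarithmic light cone $d=\xi\log_2t$.

Both are uniform in the system size. A profile of this shape was derived heuristically for the entanglement contour of a disordered model in Ref. [4]. To our knowledge, no such two-sided law has been proved for a translation-invariant chain.

Section II introduces the TMI and Sec. III states the theorem. Section IV controls the resonances. Section V reduces the TMI to a dephasing problem, which Sec. VI solves. Section VII discusses the scope of the result.

## II. TMI and its estimation

We consider an open chain of $L$ sites labelled by consecutive integers, and use the full Hilbert space. Put $\|W\|_2^2=2^{-L}\operatorname{tr}W^\dagger W$. The state-channel map sends an operator with $\|W\|_2=1$ to a unit vector on an input and an output copy of the chain. It preserves distances.

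Let $A$ and $B$ be the inputs on sites $x\le0$ and $x>0$. Let $C$ and $D$ be the outputs on sites $x\le d$ and $x>d$, where $d\ge0$. Entropies are in bits. The TMI of $U=e^{-iHt}$ is

$$I_3(t,d)=I(A:C)+I(A:D)-I(A:CD).$$

For a unitary, the marginals on $AB$ and $CD$ are maximally mixed. It follows that $I_3\le0$ and

$$-I_3=(S_{AC}-d)-I(A:D),\qquad S_{AC}-d=I(A:BD).\tag{1}$$

In particular, $S_{AC}-d$ does not increase with $d$.

We use the following standard facts.

* **Continuity** [17]. For unit vectors at distance $\epsilon$, the entropies $S_X$ differ by $O(\epsilon\log\chi+\sqrt\epsilon)$, where $\chi$ bounds the ranks of both marginals on $X$. The same holds for the conditional entropy $S(X|Y)$ with $\chi=\dim X$.
* **Lipschitz bound** [18]. The entanglement entropy of a bipartite unit vector has Lipschitz constant $O(\log\chi)$, where $\chi$ is the smaller dimension.
* **Concentration** [19]. Let $f$ have Euclidean Lipschitz constant $\lambda$ in independent variables uniform on $[0,2\pi]$. Then $\Pr(f\le\mathbb Ef-1)\le e^{-c/\lambda^2}$, with $c>0$ universal.

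## III. Target models

We label the $S^z$ basis by binary strings $\sigma$ and study

$$H=H_{\rm Is}+\sum_{r=1}^{R}2^{-r/\xi}\sum_x g(\sigma_x\cdots\sigma_{x+r-1})+\frac v2\sum_x\left(S^+_xS^-_{x+1}+S^-_xS^+_{x+1}\right).\tag{2}$$

Here $H_{\rm Is}$ is any fixed finite-range translation-invariant polynomial in the $S^z_x$. It may be the interaction of the XXZ, 3-body or 4-range model of Ref. [5].

The second term is the tail. The function $g$ assigns a coupling $g(w)\in[-\kappa,\kappa]$ to each finite binary word $w$. Thus the range-$r$ term is a general combination of products of $S^z$ on $r$ consecutive sites. The constants $\xi,\kappa>0$ are arbitrary, and $R=\infty$ is allowed.

"Almost every $g$" refers to independent uniform values $g(w)$. The same $g$ is used at every position, so each Hamiltonian (2) is disorder-free.

**Theorem.** *For almost every $g$ the following holds. For each integer $N\ge1$ and each $\eta>0$ there are $t_0$ and $c_0$ such that*

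$$\Big|-I_3(t,d)-\max(\xi\log_2t-d,\,0)\Big|\le\eta\log_2t\tag{3}$$

*for all $d\ge0$, whenever*

$$t\ge t_0,\qquad 0\le v\le t^{-1/N},\qquad R\ge\xi\log_2t,$$

*and the chain contains the sites $|x|\le c_0\log_2t$.*

For fixed small $v$, Eq. (3) therefore holds throughout $t_0\le t\le\min(v^{-N},2^{R/\xi})$. No average over times or couplings is taken.

## IV. Resonances and localization property

### A. Scales and normal form

Fix $N$ and a rational $0<\varepsilon<1/2$. There are countably many such pairs, so it suffices to prove almost-sure statements for each one. Put $s=\lceil\log_2t\rceil$ and $T=2^s$. Define the constants

$$b=\frac{\varepsilon}{8N},\qquad n=\Big\lceil\frac{10}b\Big\rceil,$$

and fix $0<\beta<\xi/(8N)$ with $\beta(2/\xi+1/2)\le b$. The scales are

$$\delta=T^{-b},\quad r_0=\Big\lfloor\frac{\xi s}{4N}\Big\rfloor,\quad K=\lceil12\xi s\rceil,\quad \ell=nK,\quad q=\lfloor\beta s\rfloor,\quad k=2q+1.$$

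We take $s$ large, so that $k\le r_0$, $6q\le\ell$, and $H_{\rm Is}$ has range at most $r_0$.

We write $X\lesssim Y$ if $X\le s^cY$ for a constant $c$. This constant, and all terms $o(1)$ as $s\to\infty$, are uniform in $v,t,d,R,L$. Until the last step of the proof we assume $d\le d_*=\lceil2\xi s\rceil$. By Appendix A we may then assume $L\le2T^2+1$.

Divide the chain into *blocks* $[i\ell+1,(i+1)\ell]$. Set

$$m_*=\lceil40/\beta\rceil,\qquad p=54nm_*,\qquad a_0=2,\qquad a_j=3a_{j-1}+2(p+1).$$

Let $J_0$ be the interval of $a_p$ blocks centred on the bond $(0,1)$. Let $J_1,\dots,J_p$ be its consecutive translates to the right. Denote the two central blocks of $J_i$ by $Z_i$, so that $Z_0=[1-\ell,\ell]$.

Let $\Lambda$ be the union of the $J_i$, and let $\Lambda^+$ be $\Lambda$ with two more blocks on each side. Then $|\Lambda^+|=O(s)$. We choose $c_0$ so that the chain contains $\Lambda^+$.

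Let $H_0$ consist of $H_{\rm Is}$ and the tail terms with $r\le r_0$. Call its diagonal entries $E(\sigma)$, and write $\sigma^F$ for $\sigma$ with the spins in $F$ flipped. A *resonant move* is a flip $\sigma\to\sigma^F$ such that

* $F$ meets $\Lambda$, has at most $2n$ sites, and lies within $\ell$ consecutive sites;
* $|E(\sigma^F)-E(\sigma)|\le\delta$.

Whether a move is resonant depends only on spins at distance less than $r_0$ from $F$. The reverse of a resonant move is resonant.

The *elementary terms* $V_e$ are the hopping terms and the tail terms with $r_0<r\le\min(R,K)$. Each has an interval of length $|e|\le K$. For a tail term this is its support. For a hopping term it is the bond together with $r_0$ sites on each side.

We use the norm $\|X\|_*=\sum_F\max_\sigma|X_{\sigma^F,\sigma}|$. It is submultiplicative and dominates the operator norm. Since $v\le2T^{-1/N}$, the choice of $r_0$ gives, for both kinds of term,

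$$\|V_e\|_*\le c\,\delta^2\,2^{-(1-\varepsilon)|e|/\xi}.\tag{4}$$

A *cluster* of order $j$ is a tuple $\gamma=(e_1,\dots,e_j)$ whose intervals have connected union. We call this union the interval of $\gamma$. The next lemma is a Schrieffer–Wolff transformation that keeps the resonant terms, as in Refs. [6,12].

**Lemma 1.** *There are a unitary $Y$ supported in $\Lambda^+$ and a Hamiltonian $H'=H_0+\sum_\gamma h_\gamma$, summed over clusters of order at most $n$, such that*

$$\|Y-1\|\lesssim\delta,\qquad\|YHY^\dagger-H'\|\lesssim T^{-10}.$$

*Each $h_\gamma$ is supported in the interval of $\gamma$, is multilinear in $V_{e_1},\dots,V_{e_j}$, and obeys*

$$\|h_\gamma\|_*\le c\,\delta^{1-j}\prod_i\|V_{e_i}\|_*.\tag{5}$$

*Elementary tail terms appear unchanged at first order. Every nonzero matrix element of $H'$ that flips a spin of $\Lambda$ is a resonant move.*

*Proof.* The tail terms with $r>K$ have total norm $O(T^{-10})$, and we discard them. Let $V=\sum_eV_e$.

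For an operator $X$, let $X^{\rm nr}$ keep the entries $X_{\tau\sigma}$ with $|E(\tau)-E(\sigma)|>\delta$. Put
$$(\mathcal KX)_{\tau\sigma}=\frac{X^{\rm nr}_{\tau\sigma}}{E(\tau)-E(\sigma)}.$$
Then $[\mathcal KX,H_0]=-X^{\rm nr}$ and $\|\mathcal KX\|_*\le\|X\|_*/\delta$. If $X$ is Hermitian, $\mathcal KX$ is anti-Hermitian.

Take $Y=e^G$ with $G=G_1+\dots+G_n$, where $G_j$ has order $j$ in $V$. The order-$j$ part of $e^G(H_0+V)e^{-G}$ is $[G_j,H_0]+W_j$. Here $W_1=V$. For $j>1$, $W_j$ is a combination of nested commutators of the earlier $G_i$ with $V$ or with some $[G_{i'},H_0]$, $i'<j$.

Inductively, $W_j=\sum_\gamma W_\gamma$, where $W_\gamma$ is Hermitian, multilinear, supported in the interval of $\gamma$, and obeys (5). Moreover, $W_\gamma$ flips spins only on the hopping bonds of $\gamma$. The corresponding energy differences depend only on spins in the interval of $\gamma$. Hence $W_\gamma^{\rm nr}$ and $\mathcal KW_\gamma$ have the same support and flip properties.

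Define $G_j=\sum\mathcal KW_\gamma$, summed over the order-$j$ clusters whose interval meets $\Lambda$. This continues the induction. It gives $h_\gamma=W_\gamma-W_\gamma^{\rm nr}$ for these clusters and $h_\gamma=W_\gamma$ for the others. All intervals have length at most $\ell$, and all flips involve at most $2n$ sites.

Only a power of $s$ clusters meet $\Lambda$. By (4) and (5), $\|G_j\|\lesssim\delta^j$. Only a power of $s$ local terms overlap the support of $G$, so $\|[G_j,H_0]\|\lesssim\delta^j$ and $\|[G_j,V]\|\lesssim\delta^{j+2}$. Taylor's formula for the conjugation by $e^G$ now bounds all orders beyond $n$ by $\lesssim\delta^{n+1}\le T^{-10}$. ∎

### B. Range of isolated resonances

Let $\mathcal A(\sigma)$ be the set of blocks of $\Lambda$ in which some sequence of resonant moves, started from $\sigma$, flips a spin. It depends only on $\sigma$ restricted to $\Lambda^+$. Below, $\Pr_\sigma$ denotes the uniform measure on configurations.

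**Lemma 2.** *For each fixed $m\ge1$,*

$$\mathbb E_g\Pr\nolimits_\sigma\big[\,|\mathcal A(\sigma)|>54n(m-1)\,\big]\lesssim T^{-m\beta/2}.$$

*Proof.* All configurations in this proof are restricted to $\Lambda^+$. A $j$-window is a set of $j$ consecutive sites, and a $j$-word is the string seen in such a window.

*Step 1: few repetitions.* Call a $q$-window *repeated* if its word also occurs at another position of $\sigma$. Suppose that there are $m$ disjoint repeated windows. For given positions of the windows and their copies, this imposes equalities between pairs of distinct spins, involving at least $mq$ spins. At least $mq/2$ of the equalities are independent. A union bound over positions gives probability $\lesssim2^{-mq/2}\lesssim T^{-m\beta/2}$.

*Step 2: few new words.* Fix $\sigma$. For a set $\mathcal D$ of $k$-words, let $\Omega(\mathcal D)$ be the set of configurations all of whose $k$-words lie in $\mathcal D$. Since $|\Lambda^+|/k$ is bounded,
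$$|\Omega(\mathcal D)|\le|\mathcal D|^{\lceil|\Lambda^+|/k\rceil}$$
is at most a power of $s$ when $|\mathcal D|=O(s)$.

Let $\mathcal D_0$ be the set of $k$-words of $\sigma$. A *history* is a sequence of flips $\tau_i\to\tau_i'$, $i=1,2,\dots$, of the geometric form allowed for a resonant move, with
$$\tau_i\in\Omega(\mathcal D_{i-1}),\qquad\tau'_i\notin\Omega(\mathcal D_{i-1}).$$
Here $\mathcal D_i$ is $\mathcal D_{i-1}$ together with the $k$-words of $\tau'_i$. The definition does not involve $g$. The number of histories of length $m$ is at most a power of $s$.

For such a history, choose a $k$-word $w_i$ of $\tau'_i$ outside $\mathcal D_{i-1}$. The difference $E(\tau'_i)-E(\tau_i)$ is affine in $g(w_i)$, with slope at least $2^{-k/\xi}$. It does not depend on $g(w_j)$ for $j>i$. Integrate over $g(w_m),\dots,g(w_1)$ in this order. All $m$ flips are then resonant with probability at most
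$$(\delta2^{k/\xi}/\kappa)^m\lesssim T^{-m\beta/2}.$$

Apart from an event of probability $\lesssim T^{-m\beta/2}$, a longest history of resonant moves therefore has length at most $m-1$. Its final set $\mathcal D$ has the property that $\Omega(\mathcal D)$ is closed under resonant moves. Every added word overlaps a flipped site. Hence each word of $\mathcal D$ occurs in $\sigma$ or in one of at most $2n(m-1)$ *extra strings* of length $2k-1=4q+1$.

*Step 3: rigid regions.* Assume that neither exceptional event occurs. Call a $2q$-window of $\sigma$ *special* if its word occurs elsewhere in $\sigma$ or in an extra string. Consider three consecutive blocks that contain no special window. We claim that no sequence of resonant moves changes them.

Suppose that they are unchanged so far, and make one more move. The result lies in $\Omega(\mathcal D)$, and some $2q$-window in the three blocks is untouched. Extend this window by one site. The resulting $k$-word belongs to $\mathcal D$ and contains a non-special word. It must therefore be the $k$-word of $\sigma$ at this same position, so the added spin is also unchanged. Continuing in both directions proves the claim. This is the familiar reconstruction of a string from its subwords [16].

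It remains to count special windows. Cut the first $4q$ letters of each extra string into four pieces of length $q$. Every $2q$-subword of the string contains a whole piece. So each special window contains either a repeated $q$-window, or a non-repeated $q$-window whose word is a piece. A disjoint family of special windows thus has at most $(m-1)+8n(m-1)\le9n(m-1)$ members.

Take a maximal such family. All special windows then lie in at most $9n(m-1)$ intervals of length $6q\le\ell$. These meet at most $18n(m-1)$ blocks. Only those blocks and their neighbours can belong to $\mathcal A(\sigma)$. ∎

Call $\sigma$ *tame* if $|\mathcal A(\sigma)|\le p$. Call a block of $\Lambda$ *active* if it meets a resonant move available in $\sigma$. A tame configuration has at most $p$ active blocks.

Apply Lemma 2 with $m=m_*$ and with $m=1$. Markov's inequality, with a factor $s^2$, and the Borel–Cantelli lemma show that for almost every $g$ and all large $s$,

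$$\Pr\nolimits_\sigma(\text{not tame})\lesssim T^{-20},\qquad\Pr\nolimits_\sigma(\text{some block is active})\lesssim T^{-\beta/2}.\tag{6}$$

### C. Bottleneck for incoming resonances

The rest of the chain can feed resonances into $\Lambda$. To allow for this, define a *path* as a sequence of configurations in which each step is either a resonant move or an arbitrary flip outside $\Lambda$. A reversed path is again a path.

The following induction is adapted from the bottleneck arguments for the East model and its generalizations [14,15].

**Lemma 3.** *Let $J\subset\Lambda$ consist of $a_j$ consecutive blocks, with $j\le p$. Consider a path of tame configurations. Suppose that the first has no active block in $J$, and that each has at most $j$ active blocks in $J$. Then the two central blocks of $J$ are never active.*

*Proof.* The case $j=0$ is trivial. For $j\ge1$, divide $J$ from left to right into $J_-$, a gap, $J'$, a gap, and $J_+$. Each gap has $p+1$ blocks, and each of the other parts has $a_{j-1}$.

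It suffices to show that whenever $J'$ contains an active block, so does $J_-\cup J_+$. Then $J'$ never contains more than $j-1$ active blocks, and the induction hypothesis applies to it.

Suppose that this fails at a configuration $\sigma$ of the path. Since $\sigma$ is tame, each gap contains a block outside $\mathcal A(\sigma)$. Call these two blocks the *walls*. Let $X$ be the region strictly between the walls, and $M$ the region strictly between the central blocks of $J_-$ and $J_+$.

Follow the path backwards from $\sigma$. We show, step by step, that

(a) the central blocks of $J_\pm$ are inactive, and

(b) $X$ contains an active block.

Both hold at $\sigma$. Assume that they have held so far, and take one more step. By (a), no step has touched the central blocks of $J_\pm$. The steps that meet $M$ therefore lie in $M$, and their resonance is unaffected by the other steps. Applied to $\sigma$ by themselves, they form a sequence of resonant moves. Hence they do not touch the walls.

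It follows that the spins in $X$ have been changed only by resonant moves inside $X$. If there has been such a move, the reverse of the last one is available now. If there has been none, the move that met $J'$ at $\sigma$ is still available, and it lies in $X$. This proves (b).

By (b), each of $J_\pm$ has contained at most $j-1$ active blocks up to and including the present configuration. It contained none at $\sigma$. The lemma for $j-1$ gives (a).

Thus (b) holds at the first configuration of the original path, contrary to the assumption. ∎

## V. Reduction of the TMI to dephasing

Consider the terms of $H'$ whose intervals contain both $0$ and $d+1$. For terms of $H_0$, the interval is the window on which they are defined. Let $E_\partial$ be the sum of the diagonal parts of these terms. It is supported in $Z_0$ and does not depend on $L$.

Split a configuration of $Z_0$ into its parts $\alpha,\mu,\omega$ on the sites $x\le0$, $1\le x\le d$ and $x>d$. For a real function $\phi$, let $\mathcal S[\phi]$ be the entanglement entropy of the unit vector

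$$\psi_\mu\propto\sum_{\alpha,\omega}e^{-i\phi(\alpha,\mu,\omega)}|\alpha\rangle|\omega\rangle,$$

averaged uniformly over $\mu$. Direct evaluation shows that the diagonal unitary $e^{-i\phi}$ has $S_{AC}-d=\mathcal S[\phi]$ and $I(A:D)=0$. For $d=0$ this is the mapping of Ref. [3].

**Proposition 4.** *If (6) holds, then $U=e^{-iHt}$ satisfies*

$$S_{AC}-d=\mathcal S[tE_\partial]+o(1),\qquad I(A:D)=o(1).$$

*Proof.* *Step 1: removing $Y$.* Let $U'=e^{-iH't}$. By Lemma 1, $\|U-Y^\dagger U'Y\|\lesssim T^{-9}$. Since $L=O(T^2)$, this error changes all entropies by $o(1)$.

Next, write $S_{AC}$ as the entropy of its part outside $\Lambda^+$, plus the conditional entropy of its part inside. The factors $Y$ and $Y^\dagger$ do not change the first term. By continuity they change the second by $o(1)$, because $\|Y-1\|\lesssim\delta$ and $|\Lambda^+|=O(s)$. The same applies to $S_{AD}$, and hence to $I(A:D)$. We may replace $U$ by $U'$.

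*Step 2: freezing a region.* Let $H^{(i)}$ be $H'$ with all matrix elements that flip a spin of $Z_i$ deleted, and put $U_i=e^{-iH^{(i)}t}$. No term reaches across $Z_i$. For fixed spins in $Z_i$, the operator $U_i$ is therefore a product of unitaries on the two sides of $Z_i$.

Let $Q_i$ project onto the configurations for which $J_i$ is the first of $J_0,\dots,J_p$ without an active block. Every tame configuration has such an interval. Configurations with none are assigned to $Q_p$. Then $\sum_iQ_i=1$, and each $Q_i$ is supported in $\Lambda^+$.

Let $\Pi$ project onto tame configurations. Let $P_i$ project onto those reachable from the range of $Q_i\Pi$ by paths of tame configurations. By Lemma 3, $Z_i$ is inactive in all of the latter. Lemma 1 and the definition of $P_i$ give

$$H'P_i=H^{(i)}P_i,\qquad(1-P_i)H'P_i=(1-\Pi)H'P_i.$$

By Duhamel's formula, both $U'P_i$ and $U_iP_i$ are within
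$$t\,\|1-\Pi\|_2\,\|H'\|\lesssim T\cdot T^{-10}\cdot T^2$$
of $e^{-iP_iH'P_it}P_i$ in the norm $\|\cdot\|_2$. The configurations that are not tame contribute at most $2\|1-\Pi\|_2$ in addition. Consequently

$$\widetilde U=\sum_{i=0}^pU_iQ_i\quad\text{satisfies}\quad\|\widetilde U\|_2=1,\qquad\|U'-\widetilde U\|_2\lesssim T^{-7}.$$

All entropies of $U'$ and $\widetilde U$ agree up to $o(1)$.

*Step 3: the operator $U_0$.* The terms of $H^{(0)}$ fall into three groups:

* those whose intervals contain $0$ and $d+1$, which sum to $E_\partial$;
* those whose intervals lie in $x\le d$;
* the rest, whose intervals lie in $x\ge1$.

Different groups overlap only inside $Z_0$, where all terms are diagonal, so the groups commute. Hence $U_0=U_{\le d}\,e^{-itE_\partial}\,U_{\ge1}$. The first factor acts on $C$ and the last on $B$. So $U_0$ has $S_{AC}-d=\mathcal S[tE_\partial]$ and $I(A:D)=0$.

*Step 4: comparing $\widetilde U$ with $U_0$.* By (6),
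$$\|\widetilde U-U_0\|_2\le2\|1-Q_0\|_2\lesssim T^{-\beta/4}.$$
This is too large for a continuity estimate on the whole chain, so we use the structure of the two operators.

Expand both in a basis of operators on $\Lambda^+$. Each becomes a sum of $2^{O(s)}$ products of operators acting to the left of, inside, and to the right of $\Lambda^+$. Both therefore have Schmidt rank $2^{O(s)}$ between $AC$ and $BD$. Their values of $S_{AC}$ differ by $o(1)$.

Finally, write $A=A_fA_n$ and $D=D_fD_n$, where $f$ and $n$ denote the parts outside and inside $\Lambda^+$. Then

$$I(A:D)=I(A_f:D_f)+I(A_n:D_f|A_f)+I(A:D_n|D_f).$$

All three terms vanish for $U_0$. The last two are differences of conditional entropies of $O(s)$ qubits, so they are $o(1)$ for $\widetilde U$.

The first term also vanishes for $\widetilde U$. Tracing out the inputs in $\Lambda^+$ replaces them by a uniformly random classical configuration. This configuration fixes $i$ and the spins of $Z_i$. Given it, the evolution factorizes across $Z_i$, so $A_f$ is maximally mixed and independent of $D_f$. The same is then true of the mixture. ∎

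## VI. Time dependence and spatial profile of TMI

It remains to evaluate $\mathcal S[tE_\partial]$. At the times considered, the corrections to $E_\partial$ generated by the hopping can produce large phases. Both bounds below include them.

### A. Upper bound

Put $\rho=(1+2\varepsilon)\xi s$. All terms of $H_0$ have range below $\rho$. By (4) and (5), the terms of $tE_\partial$ with intervals longer than $\rho$ have total norm
$$\lesssim T\,2^{-(1-\varepsilon)\rho/\xi}=T^{-(\varepsilon-2\varepsilon^2)}.$$
Discarding them changes $\mathcal S$ by $o(1)$. If $d\ge\rho$, nothing remains.

Otherwise fix $\mu$. Each remaining term involves at most $(\rho-d)/2$ sites of $\alpha$, or at most $(\rho-d)/2$ sites of $\omega$, and these are the sites nearest to $\mu$. The exponential of all terms of the first kind is a matrix in $(\alpha,\omega)$ of rank at most $2^{(\rho-d)/2}$. The same holds for the second kind. Their entrywise product has rank at most $2^{\rho-d}$. Hence

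$$\mathcal S[tE_\partial]\le\max\big((1+2\varepsilon)\xi s-d,\,0\big)+o(1).\tag{7}$$

### B. Lower bound

Put $r=\lfloor(1-\varepsilon)\xi s\rfloor$, so that $r_0<r\le\min(R,K)$. Assume $d\le r-2$. We first fix $t,v,d,R$ and use only the couplings $g(w)$ of the $2^r$ words of length $r$. They enter neither $H_0$ nor the definition of a resonance.

*Independent phases.* Divide $[-\kappa,\kappa]$ into $\lceil\kappa t2^{-r/\xi}/\pi\rceil$ equal bins of width $u$. Since $t2^{-r/\xi}\ge T^\varepsilon/2$,
$$t\,2^{-r/\xi}u=2\pi+O(T^{-\varepsilon}).$$
Condition on all other couplings and on the bin of each $g(w)$. Then $g(w)=g^0(w)+u\theta_w/2\pi$, where the $\theta_w$ are independent and uniform on $[0,2\pi]$.

By multilinearity and (4)–(5), varying $\theta$ changes the terms of $tE_\partial$ of order $j\ge2$ by $\lesssim t2^{-r/\xi}u\,\delta\lesssim\delta$. Up to a uniform error $\lesssim\delta+T^{-\varepsilon}$, the function $tE_\partial$ therefore equals

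$$\phi_\theta(\sigma)=\phi_0(\sigma)+\sum_{j=1}^{r-d-1}\theta_{w_j(\sigma)}.$$

Here $\phi_0$ does not depend on $\theta$. The word $w_j(\sigma)$ consists of the last $j$ letters of $\alpha$, all of $\mu$, and the first $r-d-j$ letters of $\omega$. Thus $\mathcal S[tE_\partial]=f(\theta)+o(1)$, where $f(\theta)=\mathcal S[\phi_\theta]$.

*Mean.* Averaged over $\mu$, the purity of the marginal of $\psi_\mu$ is the average of

$$\exp\!\big(-i[\phi_\theta(\alpha,\mu,\omega)+\phi_\theta(\alpha',\mu,\omega')-\phi_\theta(\alpha',\mu,\omega)-\phi_\theta(\alpha,\mu,\omega')]\big)$$

over independent uniform $\alpha,\alpha',\mu,\omega,\omega'$. The $\theta$-average vanishes unless every $\theta_w$ cancels. Cancellation requires one of two events.

1. For every $j$, the strings $\alpha,\alpha'$ agree in their last $j$ letters or $\omega,\omega'$ agree in their first $r-d-j$ letters. Summing over the number of final letters shared by $\alpha$ and $\alpha'$ bounds the probability by $r\,2^{-(r-d-1)}$.

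2. Some $w_j(\alpha,\mu,\omega)$ equals $w_{j'}(\alpha',\mu,\omega)$ or $w_{j'}(\alpha,\mu,\omega')$ with $j'\ne j$. Read from left to right, each of the $r$ equalities of letters involves a spin further to the right than all earlier ones. They are independent, so the total probability is at most $2r^22^{-r}$.

The mean purity is thus at most $4r^22^{-(r-d)}$. The entropy is at least minus the logarithm of the purity, so Jensen's inequality gives

$$\mathbb Ef\ge r-d-\log_2(4r^2).$$

*All times at once.* Each $w_j(\sigma)$ is uniformly distributed over the $2^r$ words. Therefore
$$\big(\mathbb E_\sigma|\phi_\theta-\phi_{\theta'}|^2\big)^{1/2}\le r\,2^{-r/2}\,|\theta-\theta'|,$$
where $|\cdot|$ is the Euclidean norm. By the Lipschitz bound of Sec. II, $f$ has Lipschitz constant $\lesssim2^{-r/2}$. Concentration now gives

$$\mathcal S[tE_\partial]\ge r-d-O(\log s),\tag{8}$$

except with probability at most $\exp(-2^r/s^c)$.

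The function $tE_\partial$ is a polynomial in $t$ and $v$, with derivatives bounded by a fixed power of $T$. A grid of $T^{O(1)}$ points therefore controls it to accuracy $1/T$ on $T/2\le t\le T$, $0\le v\le2T^{-1/N}$. There are $O(s)$ relevant values of $d$ and of $\min(R,K)$. Since $2^r$ grows as a power of $T$, the union of all exceptional events has probability summable in $s$.

By Borel–Cantelli, for almost every $g$ and all large $s$, Eq. (8) holds for all these parameters simultaneously. For $d>r-2$ it is trivial.

### C. Proof of the theorem

Choose $\varepsilon<\eta/(3\xi)$. For $d\le d_*$, Eq. (3) follows from (1), Proposition 4, (7) and (8), since $s=\log_2t+O(1)$.

At $d=d_*$, Proposition 4 and (7) give $S_{AC}-d=o(1)$. This quantity does not increase with $d$. For $d>d_*$, Eq. (1) therefore gives $0\le-I_3\le o(1)$, and (3) holds again. ∎

## VII. Discussion and conclusion

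We have shown that disorder-free multiple-spin interactions produce logarithmic scrambling in the thermodynamic limit, for times beyond any power of the inverse hopping. The coefficient is the decay length $\xi$ of the tail. It does not depend on the tail amplitude, the short-range interaction or the hopping. This gives a rigorous and quantitative form to the growth law and spatial profile suggested by the simulations of Ref. [5].

The mechanism does not require resonances to be absent or immobile. An isolated resonant spot has a limited range (Lemma 2). Carrying a resonance across a typical region requires many spots at once (Lemma 3). The infinite-temperature state is stationary, so such configurations remain improbable at all times.

The theorem has definite limits. It concerns open chains and the full Hilbert space, whereas Ref. [5] also treats rings and restricts to zero magnetization. We have not optimized $t_0$ and $c_0$, and we make no quantitative claim at the parameters of those simulations.

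The theorem covers the 3-body and 4-range models only after an arbitrarily weak generic tail is added. Some such tail is necessary for (3). At $v=0$, interactions of range at most $R$ give $-I_3\le R$ at all times, by the rank count of Sec. VI A. The condition $R\ge\xi\log_2t$ is thus sharp to leading order.

Finally, we do not prove localization at infinite time. Large resonant bubbles may eventually restore transport [11]. Our result shows that they cannot alter the logarithmic law on any time scale polynomial in $1/v$.

## Appendix A: Reduction to a finite chain

We show that for $t\le T$ and $d\le d_*$, removing all sites with $|x|>T^2$ changes $S_{AC}-d$ and $I(A:D)$ by $o(1)$.

Remove the sites one at a time, always taking an end site $x$ farthest from the origin. Let $U_+$ be the evolution before the removal, and $U_-$ the evolution with site $x$ left idle. An idle end site affects neither quantity.

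The unitary $U_-^\dagger U_+$ is generated, in the interaction picture, by the terms that contain $x$. Those extending farther than $|x|/4$ from $x$ have total norm exponentially small in $|x|$. To the others we apply the Lieb–Robinson bound for exponentially decaying interactions [20]. After a time at most $t$, they can be approximated by a Hermitian operator supported within $|x|/2$ of $x$, with error at most $c\,e^{ct-c'|x|}$. The constants are uniform in $g$, $R$ and $v\le1$.

Thus, up to an error $c\,t\,e^{ct-c'|x|}$, the operator $U_+$ equals $U_-$ times a unitary on $A$ alone or on $B$ alone. Such a unitary changes neither quantity. The current chain has at most $2|x|+1$ sites. By continuity, this step changes both quantities by $O(e^{-c''|x|})$ when $|x|>T^2$ and $T$ is large. The sum over all removed sites is $o(1)$.
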